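\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CoS}{\mathit{CoS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Cost of Stability in Super-Additive Games:\\ Beyond the Leading Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalitional game with an empty core can be stabilized by a subsidy. Bachrach
et al.\ showed that in a super-additive game with $n$ players it suffices to
multiply the gains of the grand coalition by $\sqrt n$, and that this is
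asymptotically tight. The optimal multiplier $\rho(n)$ is known to lie between
$\sqrt n-O(n^{0.2625})$, a bound that comes from gaps between primes, and an
explicit function $U(n)=\sqrt n-\Theta(1)$ due to Hall, Horsley and Stinson.

We improve both bounds. Our main result is that
$\rho(n)\ge\sqrt n-(\frac12+o(1))n^{1/4}$ for all $n$. It is unconditional, and it
is stronger than what known estimates for prime gaps give even under the Riemann
hypothesis. Our games are simple and have at most $n^{3/4}$ minimal winning
coalitions, and among such games the second-order term is optimal, including its
constant. We also show that $\rho(n)\le U(n)-\Omega((n\log n)^{-1/3})$ whenever
$\sqrt n-\frac12$ is bounded away from the integers.
\end{abstract}

\section{Introduction}

A team of self-interested agents stays together only if no part of it can do
better alone. Cooperative game theory expresses this requirement through the
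\emph{core}. The requirement may be impossible to meet even in
\emph{super-additive} games, where merging two teams never destroys value. An
outside party that benefits from the team's work can then add money to its gains.
The least amount that makes the core nonempty is the \emph{cost of stability},
introduced by Bachrach et al.~\cite{cos}.

It is natural to ask how large this amount can be. Bachrach et al.\ proved that in
a super-additive game with $n$ players the total payment never has to exceed
$\sqrt n$ times the value of the grand coalition. They also showed that games built
from finite projective planes come within an additive constant of this factor.
However, projective planes are only known for prime power orders. For other numbers
of players, the standard approach is to take the largest plane that fits and leave
the remaining players idle. The loss is then governed by the gaps between primes.
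It is $O(n^{0.2625})$ by the theorem of Baker, Harman and Pintz~\cite{bhp}, and the
Riemann hypothesis would reduce it to $O(n^{1/4}\log n)$~\cite{cramer}.

In this paper, we give a construction that does not need a prime close to
$\sqrt n$. It uses several primes close to $n^{1/4}$, and there is enough freedom in
choosing them that occasional long gaps do no harm. For every $n$, we obtain a
super-additive game whose cost of stability is $\sqrt n-(\frac12+o(1))n^{1/4}$
times the value of the grand coalition.

We then turn to upper bounds. The best one we are aware of is due to Hall, Horsley
and Stinson~\cite{hhs}, who studied an equivalent data placement problem. For most
$n$, a game that nearly attains their bound must resemble a projective plane with
lines of two different sizes. We show that such a resemblance cannot be close, and
thereby lower the bound by an amount of order $(n\log n)^{-1/3}$. The two results do
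not meet: whether the optimal factor is always $\sqrt n-O(1)$ remains open.

Section~\ref{sec:prelim} contains the definitions and the known bounds. We prove
the lower bound in Section~\ref{sec:lower} (Theorem~\ref{thm:lower}) and the upper
bound in Section~\ref{sec:upper} (Theorem~\ref{thm:upper}).
Sections~\ref{sec:related} and~\ref{sec:concl} discuss earlier work and open
questions.

\section{Preliminaries}
\label{sec:prelim}

A \emph{coalitional game} $G=(I,v)$ consists of a set $I$ of $n$ players and a
function $v:2^I\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. It is
\emph{super-additive} if $v(A)+v(B)\le v(A\cup B)$ whenever $A\cap B=\emptyset$; such
a game is monotone. A monotone game with values in $\{0,1\}$ is \emph{simple}, and its
coalitions of value $1$ are \emph{winning}. For $p\in\mathbb{R}^I$ we put
$p(A)=\sum_{i\in A}p_i$.

\begin{definition}[\cite{cos}]
A vector $p\in\mathbb{R}_{\ge 0}^I$ is \emph{stable} if $p(A)\ge v(A)$ for all
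$A\subseteq I$. The \emph{cost of stability} $\CoS(G)$ is the minimum of $p(I)-v(I)$
over all stable vectors~$p$.
\end{definition}

A family of nonempty sets is \emph{intersecting} if every two of its members meet.
Such a family \emph{generates} a simple game, in which a coalition wins if it contains
a member of the family. This game is super-additive, because two disjoint coalitions
cannot both win.

\begin{definition}
A \emph{fractional matching} assigns weights $\lambda_A\ge0$ to the nonempty sets
$A\subseteq I$ so that $\sum_{A\ni i}\lambda_A\le1$ for each $i\in I$. Its \emph{size}
is $\sum_A\lambda_A$. We denote by $\rho(n)$ the largest size of a fractional matching
on $n$ players whose support is intersecting.
\end{definition}

The next statement is implicit in the proof of \cite[Theorem~3.5]{cos}, which goes on
to show that $\rho(n)\le\sqrt n$.

\begin{proposition}\label{prop:rho}
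Every super-additive game with $n$ players satisfies $\CoS(G)\le(\rho(n)-1)v(I)$.
Equality holds for some simple super-additive game with $v(I)=1$.
\end{proposition}

\begin{proof}
By linear programming duality, $v(I)+\CoS(G)$ is the maximum of $\sum_A\lambda_Av(A)$
over all fractional matchings. Take a maximizer of least size. If its support contained
disjoint sets $A$ and $B$, we could subtract a small amount from $\lambda_A$ and from
$\lambda_B$, and add the same amount to $\lambda_{A\cup B}$. By super-additivity this
would give a maximizer of smaller size. So the support is intersecting, and
$v(I)+\CoS(G)\le\rho(n)v(I)$. The same duality gives equality for the game generated by
the support of a fractional matching that attains $\rho(n)$.
\end{proof}

Hall, Horsley and Stinson state their results for $1/\rho(n)$. In our notation they read
as follows.

\begin{theorem}[{\cite[Theorem~1.3 and Section~5]{hhs}}]\label{thm:hhs}
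For $n\ge4$, let $s$ be the positive integer with $s^2-s+1<n\le s^2+s+1$, and let $U(n)$
be the smaller root of
\[
Q_n(z)=(n-1)z^2-(2ns+s^2-s-1)z+n(s^2+s-1).
\]
Then $\sqrt n-O(n^{0.2625})\le\rho(n)\le U(n)$.
\end{theorem}

The difference $\sqrt n-U(n)$ oscillates between $\frac12+o(1)$ and $\frac58+o(1)$.

We will use two standard inequalities. Let $\lambda$ be a fractional matching of size
$\mu$ with intersecting support $\calF$. For $A\in\calF$, put
$\ex(A)=\sum_{B\in\calF\setminus\{A\}}\lambda_B(|A\cap B|-1)\ge0$. Summing the constraints
on $\lambda$ over the players in $A$, and over all players, gives respectively
\begin{align}
|A|&\ge\mu+(|A|-1)\lambda_A+\ex(A),\label{eq:local}\\
n&\ge\sum_{A\in\calF}\lambda_A|A|.\label{eq:global}
\end{align}

\section{Lower Bounds on the Cost of Stability}
\label{sec:lower}

To force a large subsidy, we need many pairwise intersecting coalitions such that each
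player belongs to few of them. We obtain them from an array whose rows serve as players.

\subsection{Small Covering Arrays}

A \emph{covering array} with $k$ columns and $w$ symbols is a table with entries from a
$w$-element set such that, in any two columns, every ordered pair of symbols occurs in
some row. It needs at least $w^2$ rows. For a prime $q\ge k$ there is one with $q$ symbols
and exactly $q^2$ rows: put $ai+b$ in row $(a,b)\in\mathbb{Z}_q^2$ and column
$i\in\{0,\dots,k-1\}$. We call it the \emph{standard array of order $q$}.

The following lemma is a covering version of Wilson's construction~\cite{wilson}; see
also \cite{bvr,sm}. We write $[m]=\{1,\dots,m\}$.

\begin{lemma}\label{lem:array}
Let $t$, $m$ and $m+h$ be primes with $h\ge1$. Let $k\le\min\{m,t\}$ and $0\le u\le t$.
Then there is a covering array with $k$ columns, $w=mt+uh$ symbols and at most
$w^2+5t^2h^2$ rows.
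\end{lemma}

\begin{proof}
Fix $T\subseteq\mathbb{Z}_t$ with $|T|=u$. The symbol set is the disjoint union of the
\emph{ordinary} symbols $\mathbb{Z}_t\times[m]$ and the \emph{extra} symbols $T\times[h]$.
For each $(a,b)\in\mathbb{Z}_t^2$ we create a block of rows.
\begin{itemize}
\item If $a\notin T$, take the standard array of order $m$. In column $i$, rename its
symbols as the ordinary symbols $\{ai+b\}\times[m]$.
\item If $a\in T$, take the standard array of order $m+h$. In column $i$, rename its
symbols as the ordinary symbols $\{ai+b\}\times[m]$ and the extra symbols $\{a\}\times[h]$.
\end{itemize}
If $u>0$, we add a final block. This is the standard array of a prime order between $th$
and $2th$, with its symbols mapped onto the extra symbols by any surjection.

Consider columns $i\ne j$. Ordinary symbols $(y,c)$ in column $i$ and $(y',c')$ in column
$j$ occur together in the block determined by $ai+b=y$ and $aj+b=y'$. An ordinary symbol
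$(y,c)$ in column $i$ and an extra symbol $(a,d)$ in column $j$ occur together in block
$(a,y-ai)$. Two extra symbols occur together in the final block. The number of rows is at
most
\[
t(t-u)m^2+tu(m+h)^2+4t^2h^2=w^2+u(t-u)h^2+4t^2h^2\le w^2+5t^2h^2.\qedhere
\]
\end{proof}

To choose the primes, we use the fact that almost all short intervals contain one:
\begin{quote}
$(*)$ The set of $y\in[X,2X]$ for which $(y,y+y^{1/4}]$ contains no prime has Lebesgue
measure $o(X)$ as $X\to\infty$.
\end{quote}
This follows from Huxley's zero density estimate~\cite{huxley}, which allows any exponent
above $\frac16$ in place of $\frac14$; see \cite[Theorem~1.1(ii)]{gt}.

\begin{lemma}\label{lem:primes}
Fix $0<\eps<\frac1{10}$. For every sufficiently large real $x$ there are primes $t$, $m$
and $m+h$ in $[(1-\eps)\sqrt x,(1+\eps)\sqrt x]$ such that $1\le h\le x^{1/6}$ and
$mt\le x\le(m+h)t$.
\end{lemma}

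\begin{proof}
Put $X=\sqrt x$. Call the closed interval between two consecutive primes \emph{long} if its
length exceeds $X^{1/3}$. By Bertrand's postulate, the long intervals that meet $[X/2,2X]$
lie in $[X/4,4X]$. For every $y$ in the first half of such an interval, $(y,y+y^{1/4}]$
contains no prime. By $(*)$, these intervals have total length $o(X)$.

On $[X/2,2X]$, the map $y\mapsto x/y$ changes measure by a bounded factor. Hence there is
$y\in[X,(1+\eps/2)X]$ such that neither $y$ nor $x/y$ lies in a long interval. Take
consecutive primes $a<a'$ with $a\le y\le a'$, and consecutive primes $b<b'$ with
$b\le x/y\le b'$. Both gaps are at most $x^{1/6}$, so all four primes lie in the required
range. Moreover, $ab\le x\le a'b'$. If $x\le a'b$, set $(t,m,m+h)=(b,a,a')$. Otherwise, set
$(t,m,m+h)=(a',b,b')$.
\end{proof}

\subsection{Games With an Arbitrary Number of Players}

We can now prove our main result.

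\begin{theorem}\label{thm:lower}
As $n\to\infty$ through all integers,
\[
\rho(n)\ge\sqrt n-\Bigl(\frac12+o(1)\Bigr)n^{1/4}.
\]
More precisely, the maximum of $\CoS(G)$ over all simple super-additive games with $n$
players and at most $n^{3/4}$ minimal winning coalitions equals
$\sqrt n-(\frac12+o(1))n^{1/4}$.
\end{theorem}

\begin{proof}
Fix $0<\eps<\frac1{10}$, let $n$ be large, and put
\[
x=\sqrt n-\Bigl(\frac12+2\eps\Bigr)n^{1/4},\qquad k=\lfloor(1-\eps)\sqrt x\rfloor .
\]
Take $t,m,h$ from Lemma~\ref{lem:primes}, and let $u=\lfloor(x-mt)/h\rfloor$, so that
$0\le u\le t$. Lemma~\ref{lem:array} gives a covering array with $k$ columns, $w$ symbols
and at most $x^2+O(x^{4/3})$ rows, where $x-x^{1/6}\le w\le x$.

By the prime number theorem, there is a prime $q=(1+2\eps+o(1))\sqrt x$. Assign to each
symbol $\sigma$ an independent, uniformly random line $\ell_\sigma$ of the projective plane
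over $\mathbb{Z}_q$. The number of symbols whose line passes through a given point is
binomial with mean at most $x/q$. Since $(1-\eps)(1+2\eps)>1$, the number $k$ exceeds $x/q$
by a constant factor. By the Chernoff bound, the count exceeds $k$ with probability
$\exp(-\Omega(\sqrt x))$. There are only $O(x)$ points, so we can fix an assignment in which
every point lies on $\ell_\sigma$ for at most $k$ symbols $\sigma$.

The players are the rows of the array and the points of $k$ disjoint copies of the plane, one
copy for each column. Since $(1-\eps)(1+2\eps)^2<1+3\eps$, their number is at most
\[
x^2+O(x^{4/3})+k(q^2+q+1)\le x^2+(1+3\eps)x^{3/2}\le n-\eps n^{3/4}+O(\sqrt n)\le n.
\]
We add idle players to reach exactly $n$. For each column $i$ and symbol $\sigma$, let
$A_{i,\sigma}$ consist of the rows that have $\sigma$ in column $i$, together with the points
of $\ell_\sigma$ in the $i$th copy of the plane. If $i\ne j$, then $A_{i,\sigma}$ and
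$A_{j,\tau}$ share a row. If $i=j$, they share a point of the $i$th plane. So these coalitions
generate a simple super-additive game $G$, which has at most $kw\le n^{3/4}$ minimal winning
coalitions.

Every player belongs to $A_{i,\sigma}$ for at most $k$ pairs $(i,\sigma)$. Thus any stable
vector $p$ satisfies $k\,p(I)\ge\sum_{i,\sigma}p(A_{i,\sigma})\ge kw$, and
\[
\CoS(G)\ge w-1\ge\sqrt n-\Bigl(\frac12+3\eps\Bigr)n^{1/4}.
\]
As $\eps$ is arbitrary, this proves the lower bound on the maximum. By
Proposition~\ref{prop:rho}, it also proves the bound on $\rho(n)$.

Conversely, let $G$ be a simple super-additive game with $v(I)=1$ and at most $n^{3/4}$ minimal
winning coalitions. These coalitions form an intersecting family. By duality, they support a
fractional matching $\lambda$ of size $\mu=1+\CoS(G)$. Inequality~\eqref{eq:local} gives first
$|A|\ge\mu$, and then $|A|\ge\mu+(\mu-1)\lambda_A$, for every $A$ in the support. By
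\eqref{eq:global} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ael}
n\ge\mu^2+(\mu-1)\sum_A\lambda_A^2\ge\mu^2+\frac{(\mu-1)\mu^2}{n^{3/4}}.
\end{equation}
We may assume that $\mu\ge\sqrt n-n^{1/4}$. Then \eqref{eq:ael} yields
$n-\mu^2\ge(1-o(1))n^{3/4}$. Dividing by $\sqrt n+\mu\le2\sqrt n$, we get
$\sqrt n-\mu\ge(\frac12-o(1))n^{1/4}$.
\end{proof}

\section{Upper Bounds on the Cost of Stability}
\label{sec:upper}

For most $n$, attaining $U(n)$ would require $n$ coalitions, of two consecutive sizes, any two
of which share exactly one player. We first show that this is impossible even approximately,
and then convert that fact into a bound on $\rho(n)$.

\subsection{Intersecting Families With Two Sizes}

\begin{proposition}\label{prop:mix}
For every $0<\kappa<\frac12$ there is $c>0$ such that the following holds for all sufficiently
large integers $r$. Let $K\ge1$, and let $\calH$ be an intersecting family on $n$ players, where
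$r^2\le n\le(r+2)^2$. Suppose that
\begin{itemize}
\item[(a)] $|\calH|\ge n-Kr$;
\item[(b)] all members have size $r+1$ or $r+2$, and exactly $fr^2$ of them have size $r+2$,
where $\kappa\le f\le1-\kappa$;
\item[(c)] the numbers $\sum_{B\in\calH\setminus\{A\}}(|A\cap B|-1)$, for $A\in\calH$, are each at
most $r/2000$, and their sum is at most $Kr^2$.
\end{itemize}
Then $K\ge c\,(r/\log r)^{1/3}$.
\end{proposition}

The idea is that a small $K$ would produce a symmetric integer matrix with almost all eigenvalues
close to $f$. The product of its nonzero eigenvalues would then be too small to be an integer.

\begin{proof}
We may assume that $K\le r^{1/3}$. We write $\one$ and $J$ for the all-ones vector and matrix. We
write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and
$\|\cdot\|_*$ for the sum of the singular values. Put $\eps=10^{-3}$ and $b=|\calH|$, and let $N$ be
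the $b\times n$ incidence matrix of $\calH$. Then
\[
NN^T=J+M,\qquad M=r\,\Id+W,\qquad W=D+E.
\]
Here $D$ is the diagonal $0/1$ matrix that marks the sets of size $r+2$, while $E_{AB}=|A\cap B|-1$
for $A\ne B$ and $E_{AA}=0$. The matrix $W$ is symmetric and nonnegative, with row sums at most
$\eps r$. So the eigenvalues of $M$ lie in $[(1-\eps)r,(1+\eps)r]$. In particular, $N$ has rank $b$,
and $b\le n$.

Let $u_x$ be the column of $N$ that belongs to player $x$, and put $d_x=\one^Tu_x$. The vector
$N^Tu_x$ has entry $d_x$ at $x$, and its other entries sum to at least $rd_x$. Hence
\[
d_x^2+r^2d_x^2/n\le\|N^Tu_x\|^2=u_x^T(J+M)u_x\le d_x^2+(1+\eps)rd_x,
\]
and therefore $d_x\le3r/2$.

\medskip
\noindent\emph{Step 1: $\|W\|_F=O(Kr)$.}
Put $e=\|E\|_F$. For $x\ne y$, let $d_{xy}$ be the number of members of $\calH$ that contain both $x$
and $y$, and let $Z_{xy}=\max\{d_{xy}-1,0\}$. Set $Z_{xx}=0$. By integrality and double counting,
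\begin{equation}\label{eq:Z}
\sum_{x,y}Z_{xy}\le\|Z\|_F^2\le\sum_{x\ne y}d_{xy}(d_{xy}-1)=\sum_{A,B}E_{AB}(E_{AB}+1)\le2e^2 .
\end{equation}
We have $N^TN\le J+\frac{3r}2\Id+Z$ entrywise. Multiplying by $N$ on the left and by $N^T$ on the
right, we obtain, for $A\ne B$,
\[
b+2rE_{AB}\le\bigl((J+M)^2\bigr)_{AB}\le(r+2)^2+\frac{3r}2(E_{AB}+1)+(NZN^T)_{AB}.
\]
By (a), it follows that $\frac r2E_{AB}\le(NZN^T)_{AB}+O(Kr)$. Multiply this by $E_{AB}$ and sum over
all $A,B$. With $R=N^TEN$, this gives
\begin{equation}\label{eq:ZR}
\frac r2e^2\le\sum_{x,y}Z_{xy}R_{xy}+O(K^2r^3).
\end{equation}

Now $R_{xy}=\sum_{A\ni x,\,B\ni y}E_{AB}$. Put $R'_{xy}=\sum_{A\ni x,\,B\ni y}E_{AB}^2$. Then
$R'_{xy}\le R_{xy}^2$ and $R'_{xy}\le\eps rR_{xy}$. If $R_{xy}\ge2\eps r$, the latter inequality gives
$R'_{xy}\le R_{xy}^2/2$. So in all cases
\begin{equation}\label{eq:R}
R_{xy}\le2\eps r+\sqrt{2(R_{xy}^2-R'_{xy})}.
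\end{equation}
We have $\sum_{x,y}R'_{xy}=\sum_{A,B}E_{AB}^2|A||B|\ge r^2e^2$. Also,
$\|E\one\|^2\le\eps r\,\one^TE\one\le\eps re^2$, and so
\begin{align*}
\sum_{x,y}R_{xy}^2&=(\one^TE\one)^2+2(E\one)^TM(E\one)+\tr(EMEM)\\
&\le K^2r^4+2\eps(1+\eps)r^2e^2+(1+\eps)^2r^2e^2 .
\end{align*}
Thus $\sum_{x,y}(R_{xy}^2-R'_{xy})\le K^2r^4+5\eps r^2e^2$. By \eqref{eq:Z}, \eqref{eq:R} and the
Cauchy--Schwarz inequality,
\[
\sum_{x,y}Z_{xy}R_{xy}\le4\eps re^2+2e\sqrt{K^2r^4+5\eps r^2e^2}\le\frac r4e^2+2Kr^2e .
\]
Substituting this in \eqref{eq:ZR} gives $e^2\le8Kre+O(K^2r^2)$. Hence $e=O(Kr)$. Since
$\|D\|_F\le r$, the claim of Step~1 follows.

\medskip
\noindent\emph{Step 2: a decomposition of the integer matrix $\Gamma=N^TN-r\,\Id$.}
Put $\Pi=\Id-J/b$, $N_0=\Pi N$ and $S=N_0^TWM^{-1}N_0$. We claim that
\begin{equation}\label{eq:S}
\rank(\Gamma-S)\le Kr+3,\qquad\|S\|_F=O(Kr),\qquad\sum_x|S_{xx}-f|=O(r^{5/3}).
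\end{equation}

The matrix $P=N^T(J+M)^{-1}N$ is an orthogonal projection of rank $b$, and
\[
\Gamma=N^T\bigl(\Id-r(J+M)^{-1}\bigr)N-r(\Id-P).
\]
The last term has rank $n-b\le Kr$. In the first term, replacing $(J+M)^{-1}$ by $M^{-1}$ is a change of
rank at most one, and then replacing $N$ by $N_0$ is a change of rank at most two. As
$\Id-rM^{-1}=WM^{-1}$, this proves the rank bound. Next, $N_0N_0^T=\Pi M\Pi$, so $\|N_0\|^2\le2r$.
Together with $\|M^{-1}\|\le2/r$ and Step~1, this proves the bound on $\|S\|_F$.

For the diagonal, write
\[
S=\frac1rN_0^TWN_0-\frac1rN_0^TW^2M^{-1}N_0.
\]
Since $W$ and $M$ commute, the subtracted matrix is positive semidefinite. Its trace is at most
$4\|W\|_F^2/r=O(K^2r)$. Let $a_x$ be the number of sets of size $r+2$ that contain $x$. Column $x$ of
$N_0$ is $u_x-(d_x/b)\one$, so
\[
(N_0^TWN_0)_{xx}=a_x+u_x^TEu_x-\frac{2d_x}b\,u_x^TW\one+\frac{d_x^2}{b^2}\,\one^TW\one .
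\]
Here $d_x/b=O(1/r)$ and $\one^TW\one=O(Kr^2)$. Furthermore,
\[
\sum_xu_x^TEu_x=\sum_{A,B}E_{AB}(E_{AB}+1)\le2e^2,\qquad \sum_xu_x^TW\one\le(r+2)\,\one^TW\one .
\]
It follows that $\sum_x|S_{xx}-a_x/r|=O(K^2r)=O(r^{5/3})$.

Finally, $\sum_xa_x\ge fr^3$ and $\sum_xa_x^2=(D\one)^T(J+M)(D\one)\le f^2r^4+2r^3$. Since
$n=r^2+O(r)$, we get $\sum_x(a_x-fr)^2=O(r^3)$, and hence $\sum_x|a_x/r-f|=O(r^{3/2})$. This completes
the proof of~\eqref{eq:S}.

\medskip
\noindent\emph{Step 3: a random principal submatrix.}
Let $m=\lfloor\delta r^2/K^2\rfloor$, where $0<\delta<1$ will depend only on $\kappa$. Choose a set $Y$
of $m$ players uniformly at random, and let $S_Y$ and $\Gamma_Y$ be the corresponding principal
submatrices. Split $S_Y-f\,\Id$ into its diagonal and off-diagonal parts, and apply
$\|\cdot\|_*\le\sqrt m\,\|\cdot\|_F$ to the latter. Each pair of distinct players lies in $Y$ with
probability at most $(m/n)^2$, so \eqref{eq:S} gives
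\[
\mathbb{E}\,\|S_Y-f\,\Id\|_*\le\frac mn\sum_x|S_{xx}-f|+\sqrt m\,\frac mn\|S\|_F
=O\bigl(r^{-1/3}+\sqrt\delta\bigr)\,m .
\]
For small $\delta$ and large $r$, we can thus fix $Y$ with $\|S_Y-f\,\Id\|_*\le\kappa m/2$.

Let $\xi_1,\dots,\xi_m$ be the eigenvalues of $\Gamma_Y$, in decreasing order of $|\xi_i-f|$, and put
$j=\min\{m,\lfloor Kr\rfloor+3\}$. The numbers $|\xi_i-f|$ are the singular values of
$\Gamma_Y-f\,\Id$. Since $\rank(\Gamma_Y-S_Y)\le j$, the $(i+j)$th of them is at most the $i$th singular
value of $S_Y-f\,\Id$. Therefore $\sum_{i>j}|\xi_i-f|\le\kappa m/2$.

Define $\psi(\xi)=\log|\xi|$ for $\xi\ne0$, and $\psi(0)=0$. Up to sign, the product of the nonzero
$\xi_i$ is a nonzero coefficient of the characteristic polynomial of an integer matrix. Hence
$\sum_i\psi(\xi_i)\ge0$. On the other hand, $\log|\xi|\le|\xi|-1$ and $\kappa\le f\le1-\kappa$ imply that
$\psi(\xi)\le|\xi-f|-\kappa$ for every real $\xi$, including $\xi=0$. Also, $\psi(\xi_i)\le3\log r$,
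because $\|\Gamma\|=O(r^2)$. Consequently,
\[
0\le3j\log r+\frac{\kappa m}2-\kappa(m-j).
\]
So $\kappa m=O(Kr\log r)$. By the choice of $m$, this gives $K^3=\Omega(\kappa\delta r/\log r)$.
\end{proof}

\subsection{Bounds on $\CoS(G)$ in Super-Additive Games}

We now keep track of the slack in the counting argument behind Theorem~\ref{thm:hhs}, and use
Proposition~\ref{prop:mix} to show that it is large.

\begin{theorem}\label{thm:upper}
For every $0<\eta<\frac12$ there is $c>0$ with the following property. If $n$ is sufficiently large and
$\sqrt n-\frac12$ is at distance at least $\eta$ from every integer, then
$\rho(n)\le U(n)-c(n\log n)^{-1/3}$. Consequently, every super-additive game with $n$ players satisfies
\[
\CoS(G)\le\Bigl(U(n)-1-\frac{c}{(n\log n)^{1/3}}\Bigr)v(I).
\]
\end{theorem}

\begin{proof}
Implied constants may depend on $\eta$. Write $\sqrt n-\frac12=r+\theta$, where $r$ is an integer and
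$\eta\le\theta\le1-\eta$. Then $n=r^2+r+2\theta r+O(1)$, and $s=r+1$ in Theorem~\ref{thm:hhs}. For
$z=r+f$ with $0\le f\le1$, define
\[
\alpha=\frac{1-f}r,\qquad\beta=\frac{2-f}{r+1},\qquad
\gamma=\frac\beta{\beta-\alpha}=\frac{r(2-f)}{z-1},
\]
and put $\Phi(z)=n-(r+1+\gamma)z+\gamma\alpha n$. Expanding, we find that on $[r,r+1]$
\[
(z-1)\Phi(z)=Q_n(z),\qquad\Phi(z)=r(2\theta-3f+f^2)+O(1),\qquad\Phi'(z)=O(r).
\]
Thus $Q_n(r)>0>Q_n(r+1)$, so the zero of $\Phi$ in this interval is $U(n)$. The second formula also shows
that $r+\eta/2\le U(n)\le r+1-\eta/2$.

Let $\mu=\rho(n)$. By Theorem~\ref{thm:hhs} we have $\mu\le U(n)$, and we may assume that
$\mu\ge U(n)-\eta/4$. From now on we take $z=\mu$. Then $\eta/4\le f\le1-\eta/2$, so $\alpha$ and $\beta$
are $\Theta(1/r)$, while $\gamma-1$ and $2-\gamma$ are positive and $\Theta(1)$. Put $\phi=1+\Phi(\mu)$.
Since $\Phi(U(n))=0$ and $\Phi'=O(r)$, it suffices to prove that
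\begin{equation}\label{eq:goal}
\phi=\Omega\bigl((r/\log r)^{1/3}\bigr).
\end{equation}
In particular, we may assume that $\phi\le r^{1/3}$.

Take a fractional matching $\lambda$ of size $\mu$ with intersecting support $\calF$. By passing to a
basic optimal solution of the linear program on this support, we can ensure that $|\calF|\le n$. By
\eqref{eq:local}, every $A\in\calF$ has at least $r+1$ members, and
\begin{equation}\label{eq:ex}
0\le\ex(A)\le
\begin{cases}
r(\alpha-\lambda_A)&\text{if }|A|=r+1,\\
(r+1)(\beta-\lambda_A)&\text{if }|A|=r+2.
\end{cases}
\end{equation}
Define the \emph{slack} of $A$ as $\sigma_A=(|A|-r-1-\gamma)\lambda_A+\gamma\alpha$. Since
$\gamma\alpha=(\gamma-1)\beta$, we have
\begin{align*}
\sigma_A&=\gamma(\alpha-\lambda_A)&&\text{if }|A|=r+1,\\
\sigma_A&=(\gamma-1)(\beta-\lambda_A)&&\text{if }|A|=r+2,\\
\sigma_A&\ge(2-\gamma)\lambda_A+\gamma\alpha&&\text{if }|A|\ge r+3.
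\end{align*}
So all slacks are nonnegative. By \eqref{eq:global},
\begin{equation}\label{eq:slack}
\gamma\alpha(n-|\calF|)+\sum_{A\in\calF}\sigma_A\le\Phi(\mu)=\phi-1 .
\end{equation}

Let $\calH$ consist of the sets $A\in\calF$ with $|A|\le r+2$ and $\sigma_A\le\tau/r$, where $\tau>0$ is a
small constant depending on $\eta$. We verify the hypotheses of Proposition~\ref{prop:mix} for some
$K=O(\phi)$.

If $\tau$ is small enough, every $B\in\calH$ has $\lambda_B\ge\alpha/2$. By \eqref{eq:ex}, each $A\in\calH$
then satisfies
\[
\sum_{B\in\calH\setminus\{A\}}(|A\cap B|-1)\le\frac{2\,\ex(A)}\alpha=O(r^2\sigma_A),
\]
with a constant independent of $\tau$. For small $\tau$ this is at most $r/2000$, and by \eqref{eq:slack}
the sum over all $A\in\calH$ is $O(\phi r^2)$. This gives~(c).

Every $A\in\calF\setminus\calH$ has $\sigma_A=\Omega(1/r)$ and $\lambda_A=O(\sigma_A)$. So
\eqref{eq:slack} implies $|\calH|=n-O(\phi r)$, which is~(a). It also implies that the sets outside $\calH$
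have total weight $O(\phi)$. If $\calH$ has $b_2$ members of size $r+2$, it follows that
\[
\mu=\alpha|\calH|+(\beta-\alpha)b_2+O(\phi)=(1-f)r+b_2/r+O(\phi).
\]
Hence $b_2/r^2=f+O(\phi/r)=f+o(1)$, and (b) holds with $\kappa=\eta/8$. Proposition~\ref{prop:mix} now
yields \eqref{eq:goal}. The bound on $\CoS(G)$ follows from Proposition~\ref{prop:rho}.
\end{proof}

\section{Related Work}
\label{sec:related}

The $\sqrt n$ bound appears in~\cite{cos} and in its journal version~\cite{jair}. Meir, Rosenschein and
Malizia~\cite{mrm} study subsidies under restricted cooperation and compare them with the least core.

The quantity $\rho(n)$ has been studied under other names. Mills~\cite{mills} determined it for $n\le13$ in
the language of covering designs, and F\"uredi~\cite{furedi} investigated fractional matchings in
intersecting families. Its reciprocal is the optimal load of a quorum system on $n$ servers~\cite{nw}, and
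also the all-to-all comparison data limit of~\cite{hhs}. For these quantities, Theorem~\ref{thm:lower} gives
the upper bound $n^{-1/2}+(\frac12+o(1))n^{-3/4}$, in place of the bound $n^{-1/2}+O(n^{-0.7375})$
in~\cite{hhs}. A preprint of Li~\cite{li} lowers the prime gap exponent to $0.52$, which gives the error term
$O(n^{0.26})$ in Theorem~\ref{thm:hhs}. Our bound is stronger than this one as well.

Several of our tools are borrowed. The construction in Lemma~\ref{lem:array} goes back to
Wilson~\cite{wilson}. Brouwer and van Rees~\cite{bvr} allowed several extra symbols per block, and Stevens and
Mendelsohn~\cite{sm} developed recursive methods of this kind for coverings. Transversal designs were used to
build intersecting families by Kahn~\cite{kahn}, and to bound data limits in~\cite{hhs}. Our contribution in
Section~\ref{sec:lower} is to combine these ideas with primes in almost all short intervals, so that nearly
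$\sqrt w$ columns are available at negligible cost. Inequality~\eqref{eq:ael} is essentially a special case of
a bound of Aharoni, Erd\H{o}s and Linial~\cite{ael}.

The counting in Theorem~\ref{thm:upper} refines that of~\cite{hhs}, where it is also shown that
$\rho(n)<U(n)$ unless $n=4$ or $n\in\{s^2+s,s^2+s+1\}$. Proposition~\ref{prop:mix} can be viewed as a robust
form of part of the equality case of the de Bruijn--Erd\H{o}s theorem~\cite{dbe}. Using the product of the
nonzero eigenvalues of an integer matrix to constrain its spectrum is a familiar device; see, for example,
L\"uck~\cite{lueck}.

\section{Conclusion}
\label{sec:concl}

We have narrowed from both sides the range for the worst-case cost of stability in super-additive games. For
simple games with at most $n^{3/4}$ minimal winning coalitions, we have determined its second-order term.

The main remaining question is whether $\rho(n)=\sqrt n-O(1)$ for all $n$. We have neither proved nor disproved
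this. A disproof would show that the orders of finite projective planes have unbounded gaps, which to our
knowledge is open. In the other direction, Cram\'er's conjecture on prime gaps~\cite{cramer} would give
$\rho(n)=\sqrt n-O(\log^2n)$, so we do not expect $n^{1/4}$ to be the true order for unrestricted games. By
Theorem~\ref{thm:lower}, simple games that improve our second-order term must have more than $n^{3/4}$ minimal
winning coalitions. It would also be interesting to know whether the gain in Theorem~\ref{thm:upper} can be
replaced by a positive constant.

\end{document}
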